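\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}

\begin{document}
\title{Warm inflection at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipation can relieve the fine-tuning of inflection point inflation. For the coefficient $\Upsilon=CT^3/\phi^2$ studied by Cerezo and Rosa this requires $C\gtrsim10^6$, and more as the inflection point $\phi_0$ is lowered. We determine the required dissipation analytically for the family $\Upsilon=CT^c\phi^{1-c}$, with $0\le c<4$. To do so we obtain the curvature spectrum at strong dissipation in closed form, including the growing mode, metric perturbations and the evolution of the background while the mode grows. To leading order in slow roll we find $C\propto\phi_0^{1-2(c-1)^2}$. The linear law is thus optimal, and its cost decreases with $\phi_0$. Although strong linear dissipation gives a blue spectrum for quadratic and quartic potentials, we show that an inflection point yields the observed red tilt. For $\phi_0=10^{-2}m_P$, where cold inflation needs a cancellation to one part in $10^{14}$, a trilinear coupling $10\%$ away from its critical value gives $n_s\simeq0.97$, a negligible running and a smooth exit into radiation domination with $C\simeq7\times10^{-4}$.
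\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{inflation} accounts for the large-scale homogeneity of the universe and for its primordial perturbations, provided that a scalar field evolves slowly for long enough. An inflection point in the potential allows this at sub-planckian field values, and arises for instance along supersymmetric flat directions \cite{mssm}. The competing terms that produce it must, however, cancel with great precision.

In warm inflation \cite{wi} the field is also slowed down by transferring energy to a thermal bath. The strength of this friction is measured by $Q=\Upsilon/3H$, where $\Upsilon$ is the dissipation coefficient. Cerezo and Rosa \cite{CR} showed numerically that $\Upsilon=CT^3/\phi^2$ makes the cancellation unnecessary. They also found a floor on $C$, set by the condition $T>H$, which is insensitive to the flatness of the potential and rises as the inflection point is lowered. Their smallest values were $C\sim10^6$ for $g_*=100$ light degrees of freedom. Since $C$ counts the fields that mediate dissipation, a tuned parameter is replaced by a very large multiplicity. They left open whether another dissipative regime could do better.

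Any answer must include an effect that was not part of that analysis. Graham and Moss \cite{GM} showed that, for $\Upsilon\propto T^c$, inflaton fluctuations grow inside the Hubble radius and enhance the spectrum by a factor $G\propto Q^{3c}$. This factor is now usually computed numerically and tabulated as a function of $Q$ at Hubble crossing \cite{BBR,codes}. It tends to make the spectrum blue when $Q\gg1$.

Subsequent work has reduced the cost of warm inflation in several ways. A hilltop potential brings the number of mediators for the cubic law down to about $10^4$ \cite{BBK}. The Warm Little Inflaton \cite{WLI} gives $\Upsilon=CT$ with two mediators and $C\lesssim0.02$, and fits the data for $Q\lesssim1$ with a super-planckian field. Strong dissipation has been reconciled with observations for a coefficient that decreases with temperature, using few fields and a sub-planckian excursion \cite{EFT}, and has been studied for $T^3$ friction with hybrid, runaway and renormalizable potentials \cite{cubic}. A recent analysis of brane potentials uses both the cubic and linear laws, the latter again being favored at $Q\lesssim1$ \cite{throats}. We know of no work that determines how the cost of removing the tuning depends on the dissipation law, or that removes it at a sub-planckian inflection point with $C\ll1$.

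In this work we do both. We first extend the matched expansion of \cite{GM} to the complete linear equations on an evolving background. This gives the required $C$ in closed form and singles out $c=1$. We then show that the observed tilt can be obtained in this case, and give examples with $\phi_0/m_P$ between $10^{-1}$ and $10^{-3}$ and $C<10^{-2}$. As in \cite{CR}, the constant $C$ is treated as a free parameter. Our methods are the expansions in $1/Q$ and in slow roll, and the numbers quoted are hand evaluations of the resulting formulae.

Section II recalls the cold model and Section III the warm inflation equations. We derive the spectrum in Section IV and the required dissipation in Section V. Section VI contains the results for linear dissipation, and Section VII discusses their scope.

\section{Cold inflation near an inflection point}

We use the same potential as \cite{CR},
\begin{equation}
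V=\frac12m_\phi^2\phi^2-\frac{Ah}{6\sqrt3}\phi^3+\frac{h^2}{12}\phi^4 ,
\end{equation}
but do not expand it about the inflection point. Defining $\phi_0=\sqrt3m_\phi/h$, $x=\phi/\phi_0$, $V_0=m_\phi^2\phi_0^2/12$ and $b=A/4m_\phi=\sqrt{1-\beta^2/4}$, we have $V=V_0U(x)$ with
\begin{equation}\label{U}
U=6x^2-8bx^3+3x^4,\qquad U'=12x\left[(x-b)^2+\beta^2/4\right].
\end{equation}
The potential is monotonic in $x>0$ for $b<1$ and has inflection points for $b>\sqrt3/2$.

For $\beta\ll1$, a cold slow-rolling field crosses the plateau in $\pi\phi_0^2/(6\beta m_P^2)$ e-folds, where $m_P$ is the reduced Planck mass. Requiring the observed tilt 40--60 e-folds before the end gives $\beta\simeq(3.1-5.2)\times10^{-3}(\phi_0/m_P)^2$ \cite{CR}, that is
\begin{equation}\label{cold}
1-b\simeq(1-3)\times10^{-6}\,(\phi_0/m_P)^4 .
\end{equation}
This is the tuning we wish to remove.

We take $\PR=2.1\times10^{-9}$ for the amplitude of the spectrum. For the tilt and its running, Planck finds $n_s=0.965\pm0.004$ and $\alpha_s=-0.0045\pm0.0067$ \cite{Planck}. Adding ACT, lensing and baryon acoustic oscillation data gives $n_s=0.974\pm0.003$ and $\alpha_s=0.0062\pm0.0052$ \cite{ACT}.

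\section{Warm inflation dynamics}

The inflaton obeys the Langevin equation \cite{wi,HMB}
\begin{equation}\label{langevin}
-\Box\phi+\Upsilon u^\mu\partial_\mu\phi+V'=\xi,\qquad
\langle\xi(\mathbf x,t)\xi(\mathbf x',t')\rangle=\frac{2\Upsilon T}{a^3}\,\delta^3(\mathbf x-\mathbf x')\,\delta(t-t'),
\end{equation}
where $u^\mu$ is the velocity of the radiation. The latter is a perfect fluid with $\rho_r=C_RT^4$ and $C_R=\pi^2g_*/30$, and the total stress tensor is conserved. We neglect thermal corrections to the potential, as in \cite{CR}. We also neglect viscosity, which is justified when the bath relaxes in much less than a Hubble time \cite{GM}.

We consider the power laws with a dimensionless coefficient,
\begin{equation}\label{family}
\Upsilon=C\,T^c\phi^{1-c},\qquad 0\le c<4,
\end{equation}
where the upper limit is required for stability \cite{MX}. The case $c=3$ is that of \cite{CR} and $c=1$ that of \cite{WLI}.

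Let $D=d/dN$, with $N=\ln a$, and define the slow-roll rates
\begin{equation}
\epsilon=-D\ln H,\qquad\theta=D\ln T,\qquad q=D\ln Q,\qquad u=-D\ln\phi .
\end{equation}
Up to corrections of order $1/Q$, the background satisfies
\begin{equation}\label{bg}
\Upsilon\dot\phi=-V',\qquad 4H\rho_r(1+\theta)=\Upsilon\dot\phi^2,\qquad w\equiv\rho+p=\frac43\rho_r=2m_P^2H^2\epsilon .
\end{equation}
The last relation shows that radiation makes up half of the energy density when $\epsilon=1$, so no separate reheating stage is needed.

\section{Primordial spectrum at strong dissipation}

We work in the comoving gauge, with curvature perturbation $\cR$ and lapse perturbation $\alpha$, and define
\begin{equation}
\Pi=\frac{H\delta\phi}{\dot\phi},\qquad\delta=\frac{\delta T}{T},\qquad\Delta=\frac{\delta\rho}{w},\qquad z=\frac{k}{aH},\qquad y=\frac{z^2}{3Q},\qquad\sigma=4\theta+\epsilon .
\end{equation}
Without anisotropic stress, the Einstein and conservation equations \cite{Bardeen} are $D\cR=\alpha=-\delta p/w$ and $(D+3+\epsilon)\delta\rho=wz^2\cR$. The kinetic energy of the inflaton is of order $w/Q$, so that $\delta\rho=3w\delta+V'\delta\phi$ and $\delta p=w\delta-V'\delta\phi$. From Eq.~(\ref{bg}), $V'\delta\phi=-3w(1+\theta)\Pi$.

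We next linearize Eq.~(\ref{langevin}) in the overdamped limit. The terms in $V''$ and $\partial_\phi\Upsilon$ cancel against the time derivative of $\Upsilon\dot\phi=-V'$, leaving
\begin{equation}
D\Pi=\alpha-c\,\delta+(c\theta-\epsilon-y)\Pi+\xi/\Upsilon\dot\phi .
\end{equation}
Eliminating $\delta=\Delta/3+(1+\theta)\Pi$ gives a closed system,
\begin{align}
D\cR&=-\Delta/3-4(1+\theta)\Pi,\label{s1}\\
(D+3+\sigma)\Delta&=z^2\cR,\label{s2}\\
(D-\gamma+y)\Pi&=(1+c)D\cR+\xi/\Upsilon\dot\phi,\label{s3}
\end{align}
where $\gamma=3c+4c\theta-\epsilon$. We have not assumed that $\epsilon$ and $\theta$ are small or constant. We solve the system for $z\gg1$ and for $y\ll1$, two regions that overlap when $Q\gg1$.

For $z\gg1$ there is a non-oscillating mode, with $\cR=O(\Delta/z^2)$ by Eq.~(\ref{s2}), and there are two sound waves, with $\cR=O(\Delta/z)$. The total derivative $D\cR$ in Eq.~(\ref{s3}) therefore has a negligible effect on $\Pi$. Using $e^{\int\gamma dN}\propto H(a^3T^4)^c$, and noting that $\xi/\Upsilon\dot\phi$ is white noise in $N$ with strength $[2C_R(1+\theta)a^3T^3]^{-1}$, we find that in the overlap region
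\begin{equation}\label{outer}
\mathcal P_\Pi=H^2(a^3T^4)^{2c}\,\frac{k^3}{4\pi^2C_R}\int dN\,\frac{\exp\left(-2\int_N^\infty y\,dN'\right)}{(1+\theta)\,a^3T^3H^2(a^3T^4)^{2c}} .
\end{equation}
The integral is dominated by about one e-fold around a freeze-out time $N_F$, at which $y=y_F$ is of order unity. There $y\propto e^{-\lambda N}$ and the denominator grows as $e^{\mu N}$, with
\begin{equation}
\lambda=2-2\epsilon+q,\qquad\mu=6c+3+(8c+3)\theta-2\epsilon .
\end{equation}
Changing variable to $2y/\lambda$, we obtain
\begin{equation}\label{outer2}
\mathcal P_\Pi=\frac{\mathcal F}{4\pi^2C_R}\left(\frac{k}{a_FT_F}\right)^3\frac{H^2}{H_F^2}\left(\frac{a^3T^4}{a_F^3T_F^4}\right)^{2c},\qquad
\mathcal F=\left[\frac{\Gamma(\mu/\lambda)}{\lambda(1+\theta)}\left(\frac{\lambda}{2y}\right)^{\mu/\lambda}\right]_F .
\end{equation}
The rates have been held fixed only around $N_F$. The later growth of the mode is kept in full.

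For $y\ll1$ we drop the gradient and noise terms, and hold the rates fixed at their values at a time $N_*$ shortly before Hubble crossing. Equations (\ref{s1}) and (\ref{s3}) give $(D+4+c+\sigma)\Pi=-(1+c)\Delta/3$. Substituting this in Eq.~(\ref{s2}) and applying $D+2-2\epsilon$, we get
\begin{equation}
(D+2-2\epsilon)(D+3+\sigma)(D+4+c+\sigma)\Pi+\frac{z^2}{3}(D-\gamma)\Pi=0 .
\end{equation}
With $s=z^2/[12(1-\epsilon)^2]$ and $\vartheta=s\,d/ds$, this becomes
\begin{equation}\label{inner}
(\vartheta-1)(\vartheta-\nu_1)(\vartheta-\nu_2)\Pi+s(\vartheta+\nu_0)\Pi=0,\qquad
\cR=-\frac{(\vartheta-\nu_1)(\vartheta-\nu_2)\Pi}{(1+c)s},
\end{equation}
where
\begin{equation}
(\nu_0,\nu_1,\nu_2)=\frac{(\gamma,\ 3+\sigma,\ 4+c+\sigma)}{2(1-\epsilon)} .
\end{equation}

The oscillating solutions of Eq.~(\ref{inner}) have $\Pi\propto z^{3+2c}$ and $\delta\propto z^{4+2c}$ at leading order, so they decay in time. Sound waves also decay for $z\gg Q$, where the inflaton does not respond to them and $\delta\propto z^{4-c/2}$. The noise amplitude scales only as $z^{3/2}$. Its contribution through sound waves is thus dominated by the last few e-folds before Hubble crossing, and is smaller than Eq.~(\ref{outer2}) by a factor of order $Q^{-3c-3/2}$.

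The solution we need is therefore the non-oscillating one,
\begin{equation}
\Pi\propto\int\frac{dp}{2\pi i}\,\Gamma(1-p)\Gamma(\nu_1-p)\Gamma(\nu_2-p)\Gamma(\nu_0+p)\,s^p,\qquad-\nu_0<\mathrm{Re}\,p<1,
\end{equation}
which is verified by shifting $p\to p+1$. At large $s$ the pole at $p=-\nu_0$ gives $\Gamma(1+\nu_0)\Gamma(\nu_0+\nu_1)\Gamma(\nu_0+\nu_2)s^{-\nu_0}$. At small $s$ the pole at $p=1$ gives $\Gamma(1+\nu_0)\Gamma(\nu_1-1)\Gamma(\nu_2-1)s$, so that $\cR$ tends to a constant. Taking the ratio,
\begin{equation}\label{full}
\PR=\left[\mathcal T^2s^{2\nu_0}\,\mathcal P_\Pi\right]_*,\qquad
\mathcal T=\frac{\Gamma(\nu_1)\Gamma(\nu_2)}{(1+c)\,\Gamma(\nu_0+\nu_1)\Gamma(\nu_0+\nu_2)},
\end{equation}
with $\mathcal P_\Pi$ given by Eq.~(\ref{outer2}). This is the leading term at large $Q$. It is complete to first order in slow roll and sums the corrections enhanced by $N_*-N_F\sim\frac12\ln Q$.

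It is convenient to separate the value for vanishing slow-roll rates by writing
\begin{equation}\label{spec}
\PR=\frac{K_c}{C_R}\left(\frac{H_*}{T_*}\right)^3Q_*^{3c+3/2}\,E,\qquad
K_c=\frac{3^{3/2}\,\Gamma(3c+\frac32)}{8\pi^2\,64^c}\left[\frac{\Gamma(\frac52)\Gamma(2+\frac c2)}{\Gamma(\frac52+\frac{3c}2)\Gamma(2+2c)}\right]^2 .
\end{equation}
Here $E$ is defined by Eq.~(\ref{full}) and equals one on a stationary background. In particular $K_1=2.88\times10^{-5}$ and $K_3=4.2\times10^{-13}$.

For $c=0$ and $E=1$ we recover the known result $\PR=\sqrt{3\pi Q}\,H^3T/4\pi^2\dot\phi^2$ \cite{HMB}. The enhancement relative to it has the exponent $3c$ found in \cite{GM}, and for $c=1$ it is $G=105\pi^2Q^3/2^{21}$. The coefficient differs from that of \cite{GM}, by a factor of about four for $c=1$, because the term $2\Upsilon\dot\phi\,\delta\dot\phi$ in the energy transfer was dropped there. For $y\ll1$ this term is of the same order as the one retained, and it is included in the numerical treatments \cite{BBR,codes}.

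For $c=1$ the factor $E$ can be simplified by a choice of the two reference times, on which Eq.~(\ref{full}) does not depend at this order. In this case $q=\theta+\epsilon$, and the first-order terms are
\begin{align}
\delta\ln\mathcal F&=\tfrac14(13\theta+5\epsilon)\left[\psi(\tfrac92)-\ln y_F\right]+\tfrac14(3\theta-7\epsilon),\nonumber\\
\delta\ln(\mathcal Ts^{\nu_0})&=(2\theta+\epsilon)\ln\frac{z_*^2}{12}+3\epsilon+2(\theta+\epsilon)\psi(\tfrac32)+(2\theta+3\epsilon)\psi(\tfrac52)-(4\theta+3\epsilon)\psi(3)-4(\theta+\epsilon)\psi(4),
\end{align}
where $\psi$ is the digamma function. The terms in $\theta$ vanish for $y_F=5.05$ and $z_*=21.15$. With this choice, and using $T\propto QH$,
\begin{equation}\label{E}
E=\left(\frac{Q_*}{Q_F}\right)^{13/2}\left(\frac{H_*}{H_F}\right)^4e^{2.02\epsilon_*-2.04\epsilon_F},\qquad
L\equiv N_*-N_F=\frac12\ln\frac{Q_F}{29.5}+\ln\frac{H_F}{H_*} .
\end{equation}
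For a quartic potential $q=3\epsilon/5$, so that $\ln E\simeq-\epsilon L/10$ is negligible. Near an inflection point this cancellation does not occur, and we will see that $E$ can dominate the tilt.

\section{Warm inflation near an inflection point}

At leading order in slow roll, Eqs.~(\ref{family}) and (\ref{bg}) give $T^{4+c}\propto U'^2U^{-1/2}x^{c-1}$ and $D\phi\propto T^4/V'$. The trajectory is therefore
\begin{equation}\label{traj}
Dx=-\kappa\,v(x),\qquad v=\left(\frac{U'^{\,4-c}\,x^{4c-4}}{U^2}\right)^{1/(4+c)},
\end{equation}
with $\kappa$ a constant. Let $\cN$ be the number of e-folds that this trajectory takes to go from $x_*$ to the origin. Then
\begin{equation}\label{Q}
\kappa=\frac{I(x_*)}{\cN},\qquad I(x)=\int_0^x\frac{dx'}{v(x')},\qquad u=\frac{\kappa v}{x},\qquad
\epsilon=\frac{\kappa vU'}{2U},\qquad Q=\frac{m_P^2}{\phi_0^2}\,\frac{U'}{\kappa vU} .
\end{equation}
In the quadratic region $I=(4+c)x/[(8-2c)v]$. Hence $\epsilon$ reaches one, and inflation ends, about $(4+c)/(8-2c)$ e-folds before the formal arrival at the origin.

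We always count e-folds up to this point. In the small-$\beta$ branch of \cite{CR} the count stops instead when $T$ falls below $H$, with half of the plateau still ahead. For the example given there, $\beta=10^{-7}$ and $\phi_0=10^{-2}m_P$, crossing that half takes about 260 further e-folds, so the warm stage would not be observable.

We can now find the required dissipation. From $C_RT^4=\frac34Q\dot\phi^2$ we have $(T/\phi)^2=3Qu^2H^2/4C_RT^2$, and Eq.~(\ref{family}) becomes
\begin{equation}\label{Cid}
C=(3Q)^{(3-c)/2}(4C_R)^{(c-1)/2}u^{1-c}\,(T/H)^{c-2}.
\end{equation}
The measured amplitude fixes $T_*/H_*$ through Eq.~(\ref{spec}), which leads to
\begin{equation}\label{cost}
C=3^{(3-c)/2}\,2^{c-1}\,C_R^{(c+1)/6}\left(\frac{K_cE}{\PR}\right)^{(c-2)/3}u_*^{1-c}\;Q_*^{(c-1)^2-1/2}.
\end{equation}
Together with Eq.~(\ref{Q}), this gives $C$ for any $c$, $\beta$, $\phi_0$ and $g_*$, provided that the field rolls slowly and $Q\gg1$ along the trajectory. At fixed $x_*$, $\cN$ and $\beta$ we have $Q_*\propto\phi_0^{-2}$, and so
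\begin{equation}\label{scaling}
C\propto g_*^{(c+1)/6}\left(\frac{\phi_0}{m_P}\right)^{1-2(c-1)^2},
\end{equation}
up to slow-roll corrections to the exponent coming from $E$. The cost decreases as the inflection point is lowered if and only if $|c-1|<1/\sqrt2$, and it decreases fastest for $c=1$.

This behavior is due to the growing mode. Without it one would have $T/H\propto Q^{1/2}$, and Eq.~(\ref{Cid}) would give $C\propto1/\phi_0$ for every $c$, in line with the trend seen in \cite{CR}. With it, for $g_*=100$,
\begin{equation}\label{two}
C=0.40\,E^{-1/3}Q_*^{-1/2}\quad(c=1),\qquad\qquad C=2.4\,E^{1/3}u_*^{-2}Q_*^{7/2}\quad(c=3).
\end{equation}
An untuned potential with $\phi_0=10^{-2}m_P$ has $Q_*u_*\sim10^4$. For $u_*\lesssim0.1$ the cubic law then needs $C\gtrsim10^{19}$, whereas the linear law needs $C\lesssim10^{-3}$.

The dependence on the flatness of the potential is weak. For fixed $x_*>1$ and small $\beta$ it enters through $I(x_*)$, whose integrand behaves near $x=b$ as $[(x-b)^2+\beta^2/4]^{-(4-c)/(4+c)}$. Equation (\ref{cost}) therefore becomes independent of $\beta$ for $c>4/3$. For $c=1$ we have $I\propto\beta^{-1/5}$ and $C\propto\beta^{-1/10}$, so that a flatter potential is slightly more expensive.

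\section{Results for linear dissipation}

We now set $c=1$, so that $v=U'^{3/5}U^{-2/5}$. Since $T/H=3Q/C\gg1$ throughout inflation, the condition that set the floor in \cite{CR} is automatically satisfied. What remains to be shown is that the spectrum has the observed shape. Define
\begin{equation}
\cA=v\left(2\frac{U''}{U'}-3\frac{U'}{U}\right),\qquad\cB=v\left(26\frac{U''}{U'}-19\frac{U'}{U}\right).
\end{equation}
Equation (\ref{Q}) gives $q=-\kappa\cA/5$, in agreement with \cite{WLI}, and $\frac{13}2q-4\epsilon=-\kappa\cB/10$. Differentiating $\PR\propto Q_*^{3/2}E$, we find to leading order in slow roll
\begin{equation}\label{ns}
1-n_s=\frac{\kappa}{10}\left(3\cA_*+\cB_*-\cB_F\right),\qquad
\alpha_s=\frac{\kappa^2}{10}\left[v_*(3\cA'+\cB')_*-v_F\cB'_F\right],
\end{equation}
where $x_F$ is determined by $I(x_F)=I(x_*)+\kappa L$.

For a quadratic potential Eq.~(\ref{ns}) gives $(n_s-1)\cN=1+L/(\cN+L)$, and for a quartic one it gives $(n_s-1)\cN=2+\cN/[4(\cN+L)]$. Both spectra are blue. Just above an inflection point, however, $U''/U'$ is large and the sign can change.

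We first show that a detuning of $2\%$ is always enough. More precisely, for $0.98\le b<1$ and any $\phi_0$ in the strong regime, where $L\ge0$, Eq.~(\ref{ns}) has a solution $x_*$ for every tilt in the range
\begin{equation}\label{range}
0\le1-n_s\le2.3/\cN .
\end{equation}
This includes the measured values for all $\cN\le60$. The spectrum is blue as $x_*\to0$, so by continuity it suffices to find one point where $(1-n_s)\cN\ge2.3$.

Let $d=1-b\le0.02$ and $\varrho=U'^2/UU''$, so that $\cA/\cB=(2-3\varrho)/(26-19\varrho)$. At $x=4/3$,
\begin{equation}
U=\tfrac{32}{27}(1+16d),\qquad U'=\tfrac{16}9(1+24d),\qquad U''=12+64d .
\end{equation}
At this point $\varrho\le1/3$, since this is equivalent to $128d+3584d^2\le4$. Moreover, $26U''-19U'^2/U$ is concave in $d$ and exceeds 261 at $d=0$ and $d=0.02$, while $(UU')^{2/5}\le1.762$. Hence $\cB(4/3)\ge148$. As $\cB\to0$ at infinity, it attains its maximum over $x\ge4/3$ at some point $x_1$, where $\cB\ge148$.

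We claim that $\varrho(x_1)\le1/3$. This has been checked if $x_1=4/3$. Otherwise $\cB'(x_1)=0$, which reads
\begin{equation}\label{crit}
130\,\frac{U'U'''}{U''^2}-52-204\varrho+133\varrho^2=0 .
\end{equation}
Now $\frac23U''^2-U'U'''=96[(4b^2-3)x^2-2bx+1]>-14$, and $U''\ge12$ for $x\ge4/3$. It follows that $U'U'''\le\frac45U''^2$. Equation (\ref{crit}) then implies $52-204\varrho+133\varrho^2\ge0$, so that either $\varrho<1/3$ or $\varrho>6/5$. In the second case, using $xU'\le8U$ and $U\le3x^4$,
\begin{equation}
\cB=\left(\frac{26}\varrho-19\right)\left(\frac{U'}U\right)^{8/5}U^{1/5}<\frac83\,8^{8/5}\,3^{1/5}<93,
\end{equation}
which is a contradiction. This proves the claim, and therefore $\cA(x_1)\ge\frac3{59}\cB(x_1)\ge7.52$.

To bound $I$, note that $v=W'^{3/5}$ with $W=3U^{1/3}$. The increments of $W$ over $[0,\frac23]$ and $[\frac23,\frac43]$ grow with $d$ and are at most 2.94 and 0.55. Jensen's inequality on each interval gives
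\begin{equation}
I(x_1)\ge I(4/3)\ge(2/3)^{8/5}\left(2.94^{-3/5}+0.55^{-3/5}\right)>1.02 .
\end{equation}
Finally, for $x_*=x_1$ we have $\cB_*\ge\cB_F$ whatever the value of $L$. Thus $(1-n_s)\cN\ge0.3\times1.02\times7.52>2.3$, which establishes Eq.~(\ref{range}). Once $x_*$ is chosen, Eqs.~(\ref{Q}) and (\ref{two}) give $Q_*$ and $C$, and the background equations give $V_0$.

This argument concerns the amplitude and the tilt, which are the observables used in \cite{CR}. It does not control the running. Since $\kappa\propto\beta^{-1/5}$, the slow-roll expansion also deteriorates as $\beta\to0$. The best models are in fact less tuned than $b=0.98$, as shown by the examples in Table~\ref{tab}.

In these examples $\cN$ is fixed by the thermal history. For $g_*=100$ and conserved entropy after inflation, the pivot scale $k=0.05\ \mathrm{Mpc}^{-1}$ has $k/aT=4\times10^{-27}$. To within about one e-fold, then,
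\begin{equation}
\cN\simeq\ln\frac{z_*H_*}{4\times10^{-27}\,T_e}+\frac56,
\end{equation}
where the temperature $T_e$ at the end of inflation follows from $T^5\propto U'^2U^{-1/2}$.

\begin{table}[htbp]
\begin{tabular}{l|cccc}
\hline\hline
 & (i) & (ii) & (iii) & (iv)\\
\hline
$\phi_0/m_P$ & $10^{-1}$ & $10^{-2}$ & $10^{-2}$ & $10^{-3}$\\
$b=A/4m_\phi$ & 0.95 & 0.90 & 0.95 & 0.87\\
$x_*$ & 1.30 & 1.40 & 1.23 & 1.30\\
$\cN$ & 50 & 43 & 43 & 37\\
\hline
$I(x_*)$ & 0.904 & 0.812 & 0.857 & 0.712\\
$Q_*$ & $6.0\times10^3$ & $5.5\times10^5$ & $5.2\times10^5$ & $5.3\times10^7$\\
$L$ & 2.75 & 5.14 & 5.07 & 7.50\\
$x_F$ & 1.384 & 1.613 & 1.392 & 1.612\\
$\cA_*$ & 4.41 & $-0.63$ & 5.14 & $-0.58$\\
$\cB_*$ & 111.4 & 75.9 & 107.2 & 67.1\\
$\cB_F$ & 107.4 & 57.5 & 106.6 & 51.0\\
$E$ & 0.57 & 0.50 & 0.32 & 0.40\\
\hline
$n_s$ & 0.969 & 0.969 & 0.968 & 0.972\\
$\alpha_s$ & 0.003 & 0.001 & 0.013 & 0.005\\
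$C$ & $6.3\times10^{-3}$ & $6.8\times10^{-4}$ & $8.2\times10^{-4}$ & $7.5\times10^{-5}$\\
$T_*$ (GeV) & $3\times10^{10}$ & $4\times10^7$ & $4\times10^7$ & $5\times10^4$\\
$m_\phi/H_*$ & 42 & 320 & 450 & 3200\\
\hline\hline
\end{tabular}
\caption{Examples with $\Upsilon=CT$ and $g_*=100$. The integral $I$ is evaluated by Simpson's rule, treating the factor $x^{1/5}$ near the origin analytically. The other entries follow from Eqs.~(\ref{bg}), (\ref{E}), (\ref{Q}), (\ref{two}) and (\ref{ns}).}
\label{tab}
\end{table}

All four examples have $\epsilon,|q|<0.06$ at both reference times. The neglected second-order terms should then change $n_s$ by a few times $10^{-3}$, which can be absorbed by a small shift of $x_*$ or $b$. The fits in \cite{GM} suggest relative corrections to the amplitude of order $60/Q$, about one percent in example (i) and less in the others.

Examples (i), (ii) and (iv) have a tilt and a running within $2\sigma$ of both sets of measurements quoted in Section II. Their trilinear couplings are $5\%$, $10\%$ and $13\%$ away from the critical value, where Eq.~(\ref{cold}) would require about $10^{-10}$, $10^{-14}$ and $10^{-18}$. Example (iii) shows the effect of flattening the potential at fixed $\phi_0$. Its running is allowed by the combination with ACT but disfavored by Planck alone. Comparing (ii) and (iii), the data select a range of $b$ a few percent wide.

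The evolution of the background between the two reference times is essential here. Keeping only the term $3\cA_*$ in Eq.~(\ref{ns}), which amounts to using a single function $G(Q)$, would give $n_s\simeq1.00$ in examples (ii) and (iv).

\section{Summary and future prospects}

We have determined analytically how much dissipation is needed to remove the fine-tuning of inflection point inflation. The result, Eq.~(\ref{cost}), covers the whole family $\Upsilon=CT^c\phi^{1-c}$ with $0\le c<4$, and rests on the closed form (\ref{full}) for the spectrum at strong dissipation. Once the growing mode is included, the cubic law is far more expensive than was found in \cite{CR}. The linear law is optimal within the family and requires $C\simeq(0.06-0.08)\,\phi_0/m_P$ in our examples, compared with the earlier floor $C\gtrsim10^6$. It gives the observed amplitude, tilt and running with a detuning of order $10\%$ and an inflaton much heavier than the Hubble rate. A large dissipation constant is therefore not a necessary price for removing the tuning.

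We have not constructed a complete particle physics model. For orientation, the two-mediator model of \cite{WLI} has $C\simeq3g^2/h_\sigma^2$, where $g$ and $h_\sigma\sim1$ couple the mediators to the inflaton and to the bath. Example (ii) then corresponds to $g\simeq0.015\,h_\sigma$. An embedding would also have to satisfy the adiabaticity and symmetry requirements of that construction, whose difficulties are discussed in \cite{ohmic}. In addition, the amplitude of the spectrum still demands a very small self-coupling, as is generic in warm inflation \cite{flat}, with $h\sim4\times10^{-16}$ in example (ii). Dissipation removes the cancellation between $A$ and $m_\phi$ but does not explain this number.

The main observational question left open is the bispectrum, which we have not computed. All our examples exceed the limit $Q\lesssim4\times10^3$ quoted in \cite{EFT} from the Planck search for warm non-gaussianity. That limit relies on a calculation for temperature-independent friction \cite{NG}, so it does not apply directly, but the corresponding calculation for $c=1$ is a test that the scenario could fail. It would also be useful to compare Eq.~(\ref{E}) with a mode-by-mode numerical integration near an inflection point.

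\end{document}
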